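\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Simple critical zeros at every height]
{More than $2/3$ of the zeros of the Riemann zeta function
are simple and on the critical line at every height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26}
\keywords{Riemann zeta function, simple zeros, critical line, explicit estimates}

\begin{abstract}
We show unconditionally that, for every $T\ge15$, more than $67.25\%$ of
the zeros of the Riemann zeta function with ordinate in $(0,T]$ are simple
and on the critical line. Bounds of this kind were known only as
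$T\to\infty$. We also obtain a bound with no error term in every interval
$(T,T+T^\theta]$ with $0.55\le\theta\le1$.
\end{abstract}
\maketitle

\section{Introduction}
The nontrivial zeros $\rho=\beta+i\gamma$ of $\zeta(s)$ are all expected to
be simple and to satisfy $\beta=1/2$. For an interval $J$, let $N(J)$ be the
number of zeros with $\gamma\in J$, counted with multiplicity. Among these,
let $N_0^s(J)$ count the simple zeros on the critical line, $N_d(J)$ the
distinct zeros, and $N_{s\cup0}(J)$, with multiplicity, those that are
simple or on the line. For $J=(0,T]$ we write $N(T)$, $N_0^s(T)$, and so on.

After the work of Hardy~\cite{Har} and of Hardy and Littlewood~\cite{HL},
Selberg~\cite{Sel} showed that the critical line carries a positive
proportion of the zeros. The proportion was raised to $1/3$ by
Levinson~\cite{Lev}, to $2/5$ by Conrey~\cite{Con}, and to $5/12$ by Pratt,
Robles, Zaharescu and Zeindler~\cite{PRZZ}. Karatsuba~\cite{Kar} localized
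Selberg's theorem to intervals of length $T^{27/82+\varepsilon}$.

Put
\begin{equation}\label{eq:c}
 c(\theta)=2-\frac\theta2-\frac1{\sqrt2}\cot\frac\theta{\sqrt2},
 \qquad c(1)=0.67250\ldots.
\end{equation}
On the Riemann hypothesis, Montgomery~\cite{Mon73} proved that $2/3$ of the
zeros are simple, and with Taylor~\cite{Mon75} he reached $c(1)$.
Unconditional forms of his pair correlation formula are due to
Aryan~\cite{Ary} and to Baluyot, Goldston, Suriajaya and
Turnage-Butterbaugh~\cite{BGST}. In 2026, an argument found by Claude and
verified by Alp\"oge and Furman~\cite{AF} gave
$N_0^s(T)\ge(c(1)-o(1))N(T)$ with no hypothesis. Lamzouri~\cite{Lam} found a
second proof, and Wang~\cite{Wang} treated intervals of length $T^\theta$.
Computer-assisted refinements followed. Cobeli and Zaharescu~\cite{CZ}
obtained $\liminf N_{s\cup0}(T)/N(T)>8/9$, and Knausg{\aa}rd~\cite{K2}
obtained the lower limits $0.67353$, $0.83900$ and $0.88931$ for
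$N_0^s/N$, $N_d/N$ and $N_{s\cup0}/N$.

Each of these results applies only beyond an unspecified height. At the
other end, the computation of Platt and Trudgian~\cite{PT} shows that
\begin{equation}\label{eq:PT}
 \text{all zeros with $0<\gamma\le3\cdot10^{12}$ are simple and on the
 critical line.}
\end{equation}
Explicit zero-density estimates near the line are available~\cite{Sim}, but
they place no zero on it, and we know of no explicit positive proportion
that has been proved at all heights. We close the gap between the two ranges.

\begin{theorem}\label{thm:main}
For every $T\ge15$,
\[
 N_0^s(T)>0.6725\,N(T),\qquad N_d(T)>0.83625\,N(T),\qquad
 N_{s\cup0}(T)>\frac89\,N(T).
\]
\end{theorem}

The first two inequalities come from a local statement.

\begin{theorem}\label{thm:short}
Let $T\ge1$, $0.55\le\theta\le1$ and $J=(T,T+T^\theta]$. Then
\[
 N_0^s(J)\ge c(\theta)N(J)\quad\text{and}\quad
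 N_d(J)\ge\frac{1+c(\theta)}2\,N(J).
\]
In particular, for every $T\ge1000$ there is a simple zero $1/2+i\gamma$
with $T<\gamma\le T+T^{5/9}$.
\end{theorem}

These theorems do not improve the known lower limits as $T\to\infty$. What
is new is that there is no error term and no exceptional range. The only
machine computations used are~\eqref{eq:PT} and, for the constant $8/9$
alone, an inequality from~\cite{CZ}.

\section{The asymptotic proof in brief}\label{sec:brief}
Call $f$ a \emph{window} if it is even, continuous and nonnegative on
$I=[-1/2,1/2]$, nonincreasing on $[0,1/2]$, zero outside $I$, and has
integral one. Write
\[
 U=\int f^2,\qquad V=\iint|u-v|f(u)f(v)\dd u\dd v,\qquad
 \cC_\theta(f)=\frac U\theta+\theta V .
\]
We have $U\ge1$ by the Cauchy--Schwarz inequality. The distribution function
$\Phi$ of $f$ satisfies $|\Phi(u)-1/2|\ge|u|$ on $I$, so
$V=2\int_I\Phi(1-\Phi)\le1/3$.

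Let $H=T^\theta$, $J=(T,T+H]$, $N=N(J)$, and
\[
 L=\log H,\qquad F(u)=\frac1Lf\Big(\frac uL\Big),\qquad
 v_z(u)=\sqrt{F(u)}\,e^{iuz},\qquad z_\rho=\frac{\rho-1/2}{i}.
\]
The symmetry $\rho\mapsto1-\bar\rho$ preserves $\gamma$ and sends $z_\rho$ to
$\bar z_\rho$. Hence $\sum_{\gamma\in J}v_{z_\rho}v_{\bar z_\rho}^*$ is a
self-adjoint operator on $L^2(\RR)$, with trace $N$. Here and below, sums
over zeros include multiplicity. The proofs in~\cite{AF,Lam,Wang} rest on
two facts about such an operator. Its squared Hilbert--Schmidt norm, or
\emph{energy}, is at least $2N-N_0^s(J)$, because a conjugate pair accounts
for at most one positive eigenvalue. Also, after smoothing, the energy is
$(\cC_\theta(f)+o(1))N$.

The relative error is $O((\log T)^{-1/2})$ in the formula of~\cite{BGST},
and $O(\log\log T/\log T)$ in the bound for $(0,T]$ in~\cite{AF}. Even with
implied constant one, the latter exceeds $c(1)-2/3$ until $\log T>1200$,
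while~\eqref{eq:PT} stops before $\log T=29$. We therefore arrange for the
error to have a favourable sign.

\section{The refinement leading to every height}\label{sec:plan}
Until Section~\ref{sec:end} we assume that
\begin{equation}\label{eq:range}
 \lambda:=\log T\ge28,\qquad 0.55\le\theta\le1,\qquad \cC_\theta(f)\le3 .
\end{equation}
Thus $L=\theta\lambda\ge15.4$ and $H>4.87\cdot10^6$. Let $n=N_0^s(J)$. Let
$b$ be the number of distinct multiple zeros on the line plus the number of
distinct pairs $\{\rho,1-\bar\rho\}$ off the line, all with $\gamma\in J$.
With $K(x)=\int f(u)e^{-2\pi iux}\dd u$, let
\[
 G=\Big(K\Big(\frac{L(\gamma-\gamma')}{2\pi}\Big)\Big)_{\gamma,\gamma'}
\]
be the Gram matrix of the vectors $v_\gamma$ of the $n$ simple critical
zeros. For $\tau\ge2$ put
\[
 \cR_\tau(G)=\sum_\mu\big((\mu-1)^2-(\mu-\tau)_+^2\big)\ge0,
\]
where $\mu$ runs over the eigenvalues of $G$. We shall prove that, for
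$2\le\tau\le4$,
\begin{equation}\label{eq:master}
 2\tau(N-n)-\tau^2b+n+\cR_\tau(G)\le\cC_\theta(f)N-\frac H{100}.
\end{equation}
The proof has three parts.

\smallskip\noindent\texttt{(A)}
The spectral inequality survives when the zeros are weighted by an entire
function with values in $[0,1]$ on the real axis. The only cost is the
deficit in the trace (Section~\ref{sec:spectral}). The zeros near the ends
of $J$ then cost $O(\lambda^3)$, however far they are from the critical
line. The truncated frame of~\cite{AF} plays a similar role.

\smallskip\noindent\texttt{(B)}
We take a band-limited weight. In the explicit formula, the gamma factor and
the primes then occupy essentially disjoint ranges of frequencies, and $f$
needs no smoothing. All losses in the energy are explicit multiples of $H$
(Section~\ref{sec:energy}).

\smallskip\noindent\texttt{(C)}
The mean density of zeros in $J$ is $\ell/2\pi$, where
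\begin{equation}\label{eq:ell}
 \ell=\frac1H\int_J\log\frac t{2\pi}\dd t,\qquad
 1.45<\log\frac{\pi e}2\le\lambda-\ell\le\log2\pi<1.84 .
\end{equation}
The bandwidth $L/\ell$ is therefore slightly larger than $\theta$. This also
saves a multiple of $H$, and the saving exceeds the losses in \texttt{(A)}
and \texttt{(B)}.

\section{A weighted spectral inequality}\label{sec:spectral}
The next lemma is due to Knausg{\aa}rd~\cite[Lemma~4]{K1}; see
also~\cite[Lemma~4.1]{CZ}. It extends the rank--trace inequality
of~\cite[Lemma~3.2]{AF}. We recall the short proof, following~\cite{K2}.

\begin{lemma}\label{lem:threshold}
Let $P\succeq0$ and $Q$ be self-adjoint operators of finite rank, and suppose
that $Q$ has at most $b$ positive eigenvalues. For $\tau>0$ and
$Y=(P-\tau)_+$,
\[
 \|P+Q\|_{\HS}^2\ge2\tau\tr Q-\tau^2b+\tr P^2-\tr Y^2 .
\]
\end{lemma}
\begin{proof}
Let $Q_\pm$ be the positive and negative parts of $Q$. The left side equals
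$\|P-Q_-\|_{\HS}^2+2\tr(PQ_+)+\|Q_+\|_{\HS}^2$. The middle term is
nonnegative, and the last is at least $2\tau\tr Q_+-\tau^2b$. Since
$P\preceq\tau+Y$, the first is at least
\[
 \tr P^2-2\tau\tr Q_--2\tr(YQ_-)+\tr Q_-^2
 \ge\tr P^2-2\tau\tr Q_--\tr Y^2.\qedhere
\]
\end{proof}

Let $w$ be entire, with $0\le w\le1$ on $\RR$, and define
\begin{equation}\label{eq:SE}
 S(y)=\sum_{\gamma\in J}w(z_\rho)e^{iyz_\rho},\qquad g=F*F,\qquad
 E=\int_\RR g(y)|S(y)|^2\dd y .
\end{equation}
By conjugation symmetry, $S(-y)=\overline{S(y)}$.

\begin{lemma}\label{lem:weighted}
For every $\tau\ge2$,
\[
 2\tau(N-n)-\tau^2b+n+\cR_\tau(G)\le E+2\tau\big(N-S(0)\big).
\]
\end{lemma}
\begin{proof}
The operator $A=\sum_{\gamma\in J}w(z_\rho)v_{z_\rho}v_{\bar z_\rho}^*$ has
integral kernel $\sqrt{F(u)F(u')}\,S(u-u')$. So it is self-adjoint,
$\tr A=S(0)$ and $\|A\|_{\HS}^2=E$.

Let $P=\sum v_\gamma v_\gamma^*$, summed \emph{without weights} over the
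simple critical zeros, and let $Q=A-P$. A simple critical zero contributes
$(w(\gamma)-1)v_\gamma v_\gamma^*\preceq0$ to $Q$. A multiple critical zero
contributes an operator of rank at most one. A pair off the line contributes
an operator of the form
\[
 pq^*+qp^*=\tfrac12(p+q)(p+q)^*-\tfrac12(p-q)(p-q)^* .
\]
Thus $Q$ is bounded above by an operator of rank at most $b$, and it has at
most $b$ positive eigenvalues. Moreover $\tr Q=S(0)-n$. Since $P$ and $G$ have
the same nonzero spectrum and trace $n$, we have
$\tr P^2-\tr Y^2=n+\cR_\tau(G)$. Now apply Lemma~\ref{lem:threshold}.
\end{proof}

\section{An explicit weight and its energy}\label{sec:energy}
\subsection{Classical estimates}
Rosser~\cite[Theorem~19]{Ros} proved that, for $t\ge2$,
\begin{equation}\label{eq:Rosser}
 \Big|N(t)-\frac t{2\pi}\log\frac t{2\pi e}-\frac78\Big|
 \le0.137\log t+0.443\log\log t+1.588 .
\end{equation}
The right side is increasing, and is below $\frac14\log t$ for $t\ge e^{28}$.
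Consequently
\begin{equation}\label{eq:N}
 \Big|N-\frac{H\ell}{2\pi}\Big|\le\lambda,
\end{equation}
and for $X\ge T$ every unit interval in $[-X,X]$ contains at most $\log X$
ordinates.

For a prime power $r$, let $\delta_r$ be the distance from $\log r$ to the
nearest logarithm of another prime power. By Montgomery and
Vaughan~\cite[Corollary~2]{MV}, every finite sum over prime powers satisfies
\begin{equation}\label{eq:MV}
 \int_{t_0}^{t_0+H}\Big|\sum_ra_rr^{-it}\Big|^2\dd t
 \le\sum_r|a_r|^2\Big(H+\frac{3\pi}{\delta_r}\Big)\qquad(t_0\in\RR).
\end{equation}

From Rosser and Schoenfeld~\cite[Theorem~6, its corollary, and
Theorem~12]{RS} we take $\psi(x)<1.04x$ for $x>0$, and
\begin{equation}\label{eq:RS}
 -\frac1{2u}<\sum_{p\le e^u}\frac{\log p}p-u+1.33258\ldots<\frac1u .
\end{equation}
The lower bound holds for $u>0$, and the upper bound for $e^u\ge32$.

\begin{lemma}\label{lem:primes}
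For $0\le x\le L$,
\[
 \sum_{r\le e^{x+0.1}}\frac{\Lambda(r)^2}r\Big(1+\frac{3\pi}{H\delta_r}\Big)
 \le\frac{x^2}2+0.15x+2.545+\frac{5.46\,Le^x}H .
\]
\end{lemma}
\begin{proof}
Put $u=x+0.1$. If $e^u\ge32$, partial summation from $\log2$
with~\eqref{eq:RS} gives
\[
 \sum_{p\le e^u}\frac{\log^2p}p\le\frac{u^2}2+\frac{\log u}2+\frac12
 \le\frac{u^2}2+\frac u{20}+1.16 .
\]
The final bound also holds for $e^u<32$. Indeed, each term is at most
$4/e^2<0.55$, and the $j$th prime $p_j$ satisfies
$0.55j\le\frac12\log^2p_j+1$ for $j\le11$. The higher prime powers
contribute at most
\[
 \sum_p\frac{\log^2p}{p(p-1)}
 \le\sum_{p\le7}\frac{\log^2p}{p(p-1)}
   +\frac{11}{20}\int_9^\infty\frac{\log^2t}{t^2}\dd t<1.35 .
\]
Hence
\begin{equation}\label{eq:diag}
 \sum_{r\le e^u}\frac{\Lambda(r)^2}r\le\frac{x^2}2+0.15x+2.52 .
\end{equation}

We always have $\delta_r\ge\log(1+1/r)\ge2/(2r+1)$. Unless $r$ is within one
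of a power of two, we have $\delta_r\ge\log(1+2/r)\ge2/(r+1)$. There are at
most $4.4u+3$ exceptional $r\le e^u$. Since $u\le L+0.1$ and $L\ge15.4$,
\begin{align*}
 \sum_{r\le e^u}\frac{\Lambda(r)^2}{r\delta_r}
 &\le\frac{u\psi(e^u)}2+\frac12\sum_{r\le e^u}\frac{\Lambda(r)^2}r
    +\frac{u^2(4.4u+3)}2\\
 &\le0.52(L+0.1)e^{x+0.1}+3L^3 .
\end{align*}
After multiplication by $3\pi/H$, this is at most $5.46Le^x/H+0.022$.
Adding~\eqref{eq:diag} proves the lemma.
\end{proof}

\subsection{The weight and the explicit formula}
Let $D=\lambda^2$ and $J'=[T+D,\,T+H-D]$. We choose
\[
 w(z)=\int_{J'}k(z-t)\dd t,\qquad
 k(z)=\kappa\Big(\frac{\sin(z/80)}{z/80}\Big)^8,
\]
where $\kappa$ is such that $\int_\RR k=1$. As
$\int_\RR(\sin x/x)^8\dd x=151\pi/315$, we have
\begin{equation}\label{eq:k}
 0\le k\le\kappa<\frac1{120}\ \text{ on }\RR,\qquad \int_\RR|s|k(s)\dd s<80 .
\end{equation}
Then $0\le w\le1$ on $\RR$, and $\widehat w(y)=\int w(t)e^{iyt}\dd t$ vanishes
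for $|y|\ge0.1$. If $|\operatorname{Im}z|\le1/2$ and $\operatorname{Re}z$ is
at distance $\xi>0$ from $J'$, then
\begin{equation}\label{eq:decay}
 |w(z)|\le\kappa\cosh^8\Big(\frac1{160}\Big)
   \int_\xi^\infty\Big(\frac{80}s\Big)^8\dd s
 \le\frac1{10}\Big(\frac{80}\xi\Big)^7 .
\end{equation}

Put $m(t)=\operatorname{Re}\frac{\Gamma'}\Gamma(\frac14+\frac{it}2)-\log\pi$.
This function increases with $|t|$ from $m(0)>-6$. By Stirling's formula,
$|m(t)-\log(t/2\pi)|\le1/t$ for $t\ge10$, and so
$|m(t)|\le6+\log(1+|t|)$ for all real $t$. Let $m_0(t)=\log(t/2\pi)$ on
$[T/2,3T]$, extended continuously by constants. Then $0<m_0<\lambda$,
$|m_0-\ell|\le\log6$, and $m_0$ has Lipschitz constant $2/T$. Define
\[
 W(y)=\frac1{2\pi}\int_\RR w(t)m_0(t)e^{iyt}\dd t,\qquad
 \Pi(y)=\frac1{2\pi}\sum_r\frac{\Lambda(r)}{\sqrt r}\,\widehat w(y-\log r).
\]

\begin{lemma}\label{lem:explicit}
For $0\le y\le L$ we have $|S(y)-W(y)+\Pi(y)|\le10^{-3}\sqrt{H/\lambda}$.
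\end{lemma}
\begin{proof}
The Guinand--Weil formula (see~\cite[Lemma~1]{GG}) states that
\begin{multline*}
 \sum_\rho h(z_\rho)=h\Big(\frac i2\Big)+h\Big(-\frac i2\Big)
 +\frac1{2\pi}\int_\RR h(t)m(t)\dd t\\
 -\frac1{2\pi}\sum_r\frac{\Lambda(r)}{\sqrt r}
   \big(\widehat h(\log r)+\widehat h(-\log r)\big)
\end{multline*}
whenever $h$ is holomorphic and $O((1+|z|)^{-2})$ in
$|\operatorname{Im}z|\le1$. Take $h(z)=w(z)e^{iyz}$. The last term is then
$-\Pi(y)$, since $\widehat w(y+\log r)=0$. It remains to discard the zeros
with $\gamma\notin J$ and the two polar terms, and to replace $m$ by $m_0$.
Note that $|e^{iyz}|\le\sqrt H$ for $|\operatorname{Im}z|\le1/2$.

An ordinate outside $J$ is at distance at least $D$ from $J'$. On each side
of $J'$, the number of ordinates at distance between $D+j$ and $D+j+1$ is at
most $\log(2T+D+j+1)\le1.1\lambda(D+j)/D$. By~\eqref{eq:decay},
\[
 \sum_{\gamma\notin J}|w(z_\rho)|
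 \le0.22\lambda\Big(\frac{80}D\Big)^7\Big(1+\frac D5\Big)
 \le\frac{80^7}{20\lambda^{11}}<\frac{7\cdot10^{-4}}{\sqrt\lambda}.
\]
The polar terms contribute at most $(80/T)^7\sqrt H$. A point
$t\notin[T/2,3T]$ is at distance at least $(T+|t|)/4$ from $J'$, and there
$|m-m_0|\le3\log(T+|t|)$. So~\eqref{eq:decay} and $\int w\le H$ give
\[
 \frac1{2\pi}\int_\RR w\,|m-m_0|\le\frac1{2\pi}\Big(\frac{2H}T+\frac1T\Big)
 \le\sqrt{H/T}.
\]
Finally, $(80/T)^7+T^{-1/2}<10^{-5}/\sqrt\lambda$.
\end{proof}

\subsection{The trace and the energy}
\begin{lemma}\label{lem:energy}
With this weight,
\[
 N-S(0)\le\frac H{650}\qquad\text{and}\qquad
 E\le\cC_\theta(f)\frac{H\ell}{2\pi}-0.023H .
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:k} and the Lipschitz bound for $m_0$,
\[
 2\pi W(0)=\int_\RR k(s)\int_{J'}m_0(t+s)\dd t\dd s\ge H\ell-2D\lambda-160 .
\]
As $\Pi(0)=0$, Lemma~\ref{lem:explicit} and~\eqref{eq:N} give
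$N-S(0)\le\lambda^3/3+10^{-3}\sqrt H$. This is below $H/650$, because
$H\ge e^{0.55\lambda}$ and $\lambda\ge28$.

For the energy, note that $g$ is even, continuous, supported in $[-L,L]$,
and has integral one. It is nonincreasing on $[0,L]$, being a convolution of
two even unimodal functions, and $g(0)=U/L\le3/\lambda$. Write
$\|\varphi\|^2=2\int_0^Lg|\varphi|^2$, so that $E=\|S\|^2$.

\smallskip\noindent\emph{The gamma factor.}
We have $m_0(t+s)^2\le m_0(t)^2+4\lambda|s|/T$. On $J$, the function $m_0$
has mean $\ell$ and variance at most $(\log2)^2/4<0.121$. Plancherel's
theorem, $w^2\le w$ and~\eqref{eq:k} therefore give
\begin{equation}\label{eq:W}
 \|W\|^2\le\frac{g(0)}{2\pi}\int_\RR w\,m_0^2
 \le\frac H{2\pi}\cdot\frac UL\Big(\ell^2+\frac18\Big).
\end{equation}
For $|y|>1/2$ we may replace $m_0$ by $m_0-\ell$ in $W(y)$, since
$\widehat w(y)=0$ there. The derivative of $w\cdot(m_0-\ell)$ has $L^2$ norm
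at most $2\sqrt\kappa\log6+2\sqrt H/T<0.4$. Using $1\le4y^2$ and
Plancherel's theorem again, we get
\begin{equation}\label{eq:Wtail}
 \|W\mathbf 1_{y>1/2}\|\le\Big(\frac{4g(0)\cdot0.4^2}{2\pi}\Big)^{1/2}
 <\frac{0.6}{\sqrt\lambda}<3\cdot10^{-4}\sqrt{H/\lambda}.
\end{equation}

\smallskip\noindent\emph{The primes.}
Only $r\le e^{x+0.1}$ contribute to $\Pi$ on $[0,x]$. Hence
\[
 \int_0^x|\Pi(y)|^2\dd y\le\frac1{2\pi}\int_\RR w(t)
  \Big|\sum_{r\le e^{x+0.1}}\frac{\Lambda(r)}{r^{1/2+it}}\Big|^2\dd t .
\]
The function $w$ is an average of indicator functions of intervals of length
less than $H$. By~\eqref{eq:MV}, the right side is at most $H/2\pi$ times the
sum in Lemma~\ref{lem:primes}. We integrate this bound against the positive
measure $\mathrm d\nu=-2\,\mathrm dg$ on $[0,L]$, which turns the left side
into $\|\Pi\|^2$. Integration by parts gives
\[
 \int\dd\nu=\frac{2U}L,\quad \int x\dd\nu=1,\quad
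 \int\frac{x^2}2\dd\nu=LV,\quad \int e^x\dd\nu\le\frac{2U}L+\frac{2H}{L^2}.
\]
The last bound uses Chebyshev's integral inequality, in the form
\[
 \int_\RR g(y)e^y\dd y=\Big(\int_If(u)\cosh(Lu)\dd u\Big)^2
 \le\Big(\int_I\cosh(Lu)\dd u\Big)^2\le\frac H{L^2}.
\]
Since $2.545+5.46L/H<2.55$, we conclude that
\begin{equation}\label{eq:Pi}
 \|\Pi\|^2\le\frac H{2\pi}\Big(LV+0.15+\frac{5.1U+10.92}L\Big).
\end{equation}

\smallskip\noindent\emph{The balance.}
Let $E_0=\|W\|^2+\|\Pi\|^2$. From~\eqref{eq:W}, \eqref{eq:Pi} and
$L\ge28\theta$,
\[
 \frac{2\pi E_0}H\le\frac{U\ell^2}L+LV+\frac{0.19U+0.54}\theta .
\]
Put $a=\lambda-\ell$. The saving described in part \texttt{(C)} is
\[
 \cC_\theta(f)\ell-\frac{U\ell^2}L-LV
 =a\Big(\frac{U\ell}{\theta\lambda}-\theta V\Big)
 \ge\frac a\theta\Big(U\Big(1-\frac a{28}\Big)-\frac13\Big).
\]
The last expression increases with $a$ on the range~\eqref{eq:ell}, so it is
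at least $(1.374U-0.484)/\theta$. The saving thus exceeds the loss by at
least $(1.184U-1.024)/\theta\ge0.16$. Therefore
\[
 E_0\le\cC_\theta(f)\frac{H\ell}{2\pi}-0.025H<\frac{H\lambda}2 .
\]
As $\log2-0.1>1/2$, the functions $W\mathbf 1_{y\le1/2}$ and $\Pi$ have
disjoint supports. Lemma~\ref{lem:explicit} and~\eqref{eq:Wtail} now give
$\sqrt E\le\sqrt{E_0}+0.0013\sqrt{H/\lambda}$, whence $E\le E_0+0.002H$.
\end{proof}

For $2\le\tau\le4$, Lemma~\ref{lem:energy} and~\eqref{eq:N} yield
\[
 E+2\tau\big(N-S(0)\big)\le\cC_\theta(f)N+3\lambda-0.023H+\frac{8H}{650}
 \le\cC_\theta(f)N-\frac H{100}.
\]
Together with Lemma~\ref{lem:weighted}, this proves~\eqref{eq:master}.

\section{The choice of windows and completion of the proof}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{thm:short}]
If $T<e^{28}$, then $T+T^\theta<2e^{28}<3\cdot10^{12}$, and both inequalities
follow from~\eqref{eq:PT}. Suppose that $T\ge e^{28}$. Take the
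Montgomery--Taylor window
\[
 f(u)=\frac{\theta\cos(\sqrt2\,\theta u)}{\sqrt2\sin(\theta/\sqrt2)}
 \qquad(u\in I).
\]
On $I$, the even function $f(u)/\theta+\theta\int|u-v|f(v)\dd v$ has second
derivative zero. It therefore equals its value at $u=1/2$, which is
$2-c(\theta)$. Integrating against $f$ gives $\cC_\theta(f)=2-c(\theta)$.
This is less than $1/\theta+\theta/3<3$, because $\cot x<1/x-x/3$ for
$0<x<\pi$.

Now~\eqref{eq:master} with $\tau=2$ gives
\[
 3n+4b\ge(2+c(\theta))N .
\]
We also have $n+2b\le N$. Subtracting twice this inequality gives
$n\ge c(\theta)N$. Subtracting it once gives
$2N_d(J)\ge2(n+b)\ge(1+c(\theta))N$.

For the last assertion, $c(5/9)>2-9/5-5/27>0$, and~\eqref{eq:Rosser} shows
that $(T,T+T^{5/9}]$ contains an ordinate whenever $T\ge1000$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The interval $(0,T]$ is a disjoint union of intervals $(T',2T']$ with
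$T'\ge1$ and an interval free of ordinates. Also $N(T)>0$ for $T\ge15$. So
the first two inequalities follow from Theorem~\ref{thm:short} with
$\theta=1$.

For the third, let $M=N-N_{s\cup0}(J)$, where $J=(T,2T]$. By the same
decomposition and~\eqref{eq:PT}, it suffices to prove that $M\le0.1111N$ when
$T\ge e^{28}$. We use the following result of Cobeli and
Zaharescu~\cite[(3.2) and Lemma~5.1]{CZ}. On $I$, let
\[
 f(u)=\frac{\cos(\sqrt2u)}{\sqrt2\sin(1/\sqrt2)}+\frac2{25}\cos2\pi u
      +\frac1{25}\cos4\pi u-\frac1{200}\cos6\pi u ,
\]
and put $\alpha=0.0418$, $d=0.0285$ and $\tau=2+\sqrt{2-2\alpha}$. Then $f$ is
a positive probability density, $\cC_1(f)<1.33134$, and
\begin{equation}\label{eq:CZ}
 \cR_\tau\big((K(x_i-x_j))_{i,j}\big)\ge\alpha n-dX-119\alpha
\end{equation}
for any $n$ distinct real points $x_i$ in an interval of length $X$.

We check that this $f$ is a window. With $s=\sin2\pi u$ and $t=\cos2\pi u$,
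\[
 -f'(u)=\frac{\sin(\sqrt2u)}{\sin(1/\sqrt2)}
        +2\pi s\Big(t+\frac12\Big)(0.19-0.06t).
\]
Both terms are nonnegative on $[0,1/3]$. On $[1/3,1/2]$, the first is at
least $2u\ge2/3$. There $|t+1/2|\le|t|/2$, so the second is at most $\pi/8$
in absolute value. Hence $f$ decreases on $[0,1/2]$, and~\eqref{eq:master}
applies with $H=T$.

Each object counted by $b$ carries at least two zeros, and a multiple pair
off the line carries at least four. Hence, as in~\cite{Lam,CZ},
$b\le(N-n)/2-M/4$. By~\eqref{eq:N} and $\lambda-\ell=\log(\pi e/2)$, we may
use~\eqref{eq:CZ} with $X=T\lambda/2\pi\le N+\lambda+0.232T$. Since
$2\tau-\tau^2/2=1+\alpha$, inequality~\eqref{eq:master} gives
\[
 (1+\alpha)N+\frac{\tau^2}4M
 \le(1.33134+d)N+d(\lambda+0.232T)+119\alpha-\frac T{100}.
\]
The last three terms have a negative sum. As $\tau^2>11.453$, we obtain
\[
 M\le\frac{4\cdot0.31804}{11.453}\,N\le0.1111N.\qedhere
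\]
\end{proof}

\end{document}
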